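\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{sectsty}
\sectionfont{\centering}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\bin}{\operatorname{binomial}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rto}{\rightsquigarrow}

\title{\bf The largest temporal clique in subcritical and near-critical random temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Order the edges of the random graph $G(n,p)$ uniformly at random. A \emph{temporal clique} is a set of vertices each of which is joined to every other one by a path that respects this order. Atamanchuk, Devroye and Lugosi gave a constant upper bound on the size of temporal cliques for $p=c\log n/n$ with $c<1$. They conjectured that it is sharp and asked what happens near $c=1$. We prove that, for every $c\in(0,1)$, the largest temporal clique has exactly $\max\{4,\lfloor 1/(1-c)\rfloor+2\}$ vertices with high probability. This confirms the conjecture when $c>1/2$ and $1/(1-c)$ is not an integer, and corrects the bound in all other cases. We also determine the size of the largest temporal clique up to a polylogarithmic factor for every $p$, and up to a factor $1+o(1)$ at and above the critical point. At $p=\log n/n$ it is asymptotic to $n\exp(2-2\sqrt{\log n})$, and at $p=(\log n+\log\log n+t)/n$ it is asymptotic to $n\exp(-2e^{-t/2})$.
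\end{abstract}

\section{Introduction}\label{intro}

In a \emph{temporal graph}, every edge carries a \emph{time stamp}. A path is \emph{increasing} if its time stamps increase from one edge to the next, and $u$ \emph{reaches} $v$ if $u=v$ or some increasing path leads from $u$ to $v$. A \emph{temporal clique} is a set of vertices that all reach one another. The connecting paths are allowed to leave the set.

We work with the \emph{random simple temporal graph} (RSTG) of Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ}. Each edge $e$ of $K_n$ gets an independent time stamp $U_e$, uniform on $[0,1]$, and $G$ consists of the edges with $U_e\le p$. We write $\omega$ for the size of the largest temporal clique of $G$. Logarithms are natural, and \emph{with high probability} means with probability tending to one as $n\to\infty$.

It was shown in \cite{CRRZ} that the thresholds for a given vertex to reach another given vertex, for it to reach all vertices, and for all vertices to reach one another are $\log n/n$, $2\log n/n$ and $3\log n/n$. Broutin, Kam\v{c}ev and Lugosi \cite{BKL} studied the lengths of increasing paths in this range. Results on reachable sets and path lengths were recently extended to inhomogeneous graphs by Burova, Lugosi and Perarnau \cite{BLP} and by Burova and Calvillo \cite{BC}.

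Two earlier papers concern $\omega$. Becker, Casteigts, Crescenzi, Kodric, Renken, Raskin and Zamaraev \cite{Becker} proved that $\omega$ passes from $o(n)$ to $n-o(n)$ at $p=(1+o(1))\log n/n$. For $p=c\log n/n$ with $c<1$, Atamanchuk, Devroye and Lugosi \cite[Theorem 1]{ADL} stated that $\omega\le\lceil 1/(1-c)+1\rceil$ with high probability. They conjectured that this is sharp for every $c\in(0,1)$, and left the near-critical regime as an open problem.

We address both questions. Our first theorem gives the subcritical value.

\begin{theorem}\label{sub}
\begin{enumerate}[(i)]
\item If $p=c\log n/n$ for a fixed $c\in(0,1)$, then with high probability
\[
\omega=\max\left\{4,\ \left\lfloor\frac1{1-c}\right\rfloor+2\right\}.
\]
\item If $np=\log n-\gamma$, where $\gamma/\log\log n\to\infty$ and $\gamma=o(\log n)$, then $\gamma\omega/\log n\to1$ in probability.
\end{enumerate}
\end{theorem}

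For $c>1/2$ with $1/(1-c)$ not an integer, this is the conjectured value. For all other $c$ it exceeds the bound stated in \cite{ADL} by one, so that bound needs a correction. For instance, a $4$-cycle in which two opposite edges precede the other two is a temporal clique, and such cycles exist for every $c>0$. The difficulty in \cite{ADL} is that the final first-moment estimate does not account for overlaps between the connecting paths. (For cliques of size two it gives $n^{2c+o(1)}$, although every edge is such a clique.) We therefore prove the upper bound from the beginning.

Our second theorem describes the passage from bounded to linear size. Put
\[
\lambda=\frac{e^{np}\log n}{n},\qquad \alpha=\frac{\sqrt{1+\lambda}-1}{\sqrt{1+\lambda}+1}.
\]

\begin{theorem}\label{crit}
There is an absolute constant $C$ such that, for every $p=p(n)$, with high probability
\[
n^\alpha(\log n)^{-C}\le\omega\le n^\alpha(\log n)^{C}.
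\]
If $\lambda/(\log\log n)^2\to\infty$, then $\omega/n^\alpha\to1$ in probability.
\end{theorem}

For fixed real $t$, Theorem \ref{crit} gives the following limits in probability:
\begin{align*}
np&=\log n-\log\log n+t: & \frac{\log\omega}{\log n}&\to\frac{\sqrt{1+e^t}-1}{\sqrt{1+e^t}+1},\\
np&=\log n+t: & \frac{\omega}{n}\exp\big(2e^{-t/2}\sqrt{\log n}\big)&\to\exp(2e^{-t}),\\
np&=\log n+\log\log n+t: & \frac\omega n&\to\exp(-2e^{-t/2}).
\end{align*}
Thus cliques of polynomial size and cliques of linear size appear in two different windows, on opposite sides of $\log n/n$. Between the range of Theorem \ref{sub}(ii) and that of the last assertion of Theorem \ref{crit}, there is a strip of values of $np$, of width of order $\log\log n$, in which we do not remove the polylogarithmic factor.

The upper bound in Theorem \ref{sub} is a first-moment argument over all the ways in which the connecting paths can overlap. The lower bound comes from cycles that meet at a single vertex. For Theorem \ref{crit}, we give each vertex $v$ two weights $x_v,y_v$, which are close to independent standard exponentials. With $\mu\approx e^{np}/n$, the probability that $u$ fails to reach $v$ is about $e^{-\mu x_uy_v}$. The roughly $ne^{-2a}$ vertices with both weights above $a$ therefore almost form a clique once $ne^{-2a}\le e^{\mu a^2}$, and at equality both sides equal $n^\alpha$. Most of the work goes into showing that no other choice of vertices does better.

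Several of our tools come from earlier work. The exploration of reachable sets is the foremost tree algorithm of \cite{CRRZ,Becker}, and comparisons with branching processes appear in \cite{BKL,ADL}. Cutting time into a forward and a backward part follows \cite{ADL}. Exponential weights arising from Yule processes are familiar from first-passage percolation, see Aldous and Bhamidi \cite{AB}. The proof of Lemma \ref{container} adapts the container argument of Kleitman and Winston \cite{KW}.

\section{Reachable sets and Yule processes}\label{yule}

Throughout, $L=\log n$ and $n$ is sufficiently large. Since $\omega$ is monotone in $p$, we will only need the range $np\le 3L/2$.

It is convenient to embed $G$ in a multigraph. On each pair of vertices, place edges whose time stamps form an independent Poisson process of rate $1/n$. Let $M_{[s,t]}$ consist of the edges with time stamps in $[s,t]$, and set
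\[
T=-n\log(1-p)=np+O(L^2/n),\qquad \mu=e^T/n,\qquad M=M_{[0,T]}.
\]
Keeping only the first edge of $M$ on each pair gives $G$, up to an increasing change of time. Upper bounds may therefore be proved in $M$. Disjoint time intervals give independent multigraphs, whose laws are invariant under relabelling of the vertices and under time reversal. Note also that every increasing walk contains an increasing path with the same ends.

Let $A_{s,t}(X)$ be the set of vertices reached from a set $X$ in $M_{[s,t]}$, and let $B_{s,t}(X)$ be the set of vertices that reach $X$ in $M_{[s,t]}$. As $t$ grows, $|A_{s,t}(X)|$ jumps from $i$ to $i+1$ at rate $i(n-i)/n$. We compare it with the \emph{Yule process} $Y_k(t)$, which starts at $k$ and jumps from $i$ to $i+1$ at rate $i$. Since $Y_k(t)$ is a sum of $k$ independent geometric variables of mean $e^t$,
\begin{equation}\label{binom}
\prob(Y_k(t)>N)=\prob\big(\bin(N,e^{-t})<k\big).
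\end{equation}
In particular, for a vertex $v$ and an integer $0\le j<n$,
\begin{equation}\label{geom}
\big(1-e^{-(1-j/n)t}\big)^j\le\prob\big(|A_{s,s+t}(v)|>j\big)\le(1-e^{-t})^j,
\end{equation}
and the same holds for $B_{s,s+t}(v)$.

\begin{lemma}\label{regular}
With high probability the following event $\cR$ occurs: all degrees in $M$ are at most $L^2$, no increasing path in $M$ has more than $10L$ edges, and
\[
|A_{s,t}(v)|,\ |B_{s,t}(v)|\le L^2e^{t-s}\qquad\text{for all $v$ and all }0\le s\le t\le T.
\]
\end{lemma}

\begin{proof}
We have $T\le2L$. The degrees are Poisson with mean at most $T$, which gives the first claim. The expected number of increasing paths with $\ell=\lceil10L\rceil$ edges is at most $nT^\ell/\ell!\le n(e/5)^{10L}=o(1)$. For integers $s\le t$, \eqref{geom} shows that a given set has more than $L^2e^{t-s-2}$ vertices with probability at most $\exp(1-e^{-2}L^2)$. Take a union bound, and round $s$ down and $t$ up.
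\end{proof}

Besides Chernoff bounds, we use Tur\'an's theorem in the following form: a graph with $N$ vertices and average degree $d$ has an independent set of size at least $N/(1+d)$.

\section{Proof of Theorem \ref{sub}}

Let $S$ be a temporal clique of size $m\ge4$ in $M$. Choose an increasing path for each ordered pair of distinct vertices of $S$, and call the union $H$ of these paths a \emph{witness}. A \emph{node} of $H$ is a vertex that belongs to $S$ or has degree at least three. The other vertices have degree two, so the nodes cut $H$ into paths, which we call \emph{segments}. Every chosen path is a concatenation of whole segments. Hence each segment is increasing in one of its two directions. If there are $V$ nodes and $E$ segments, the \emph{excess} of $H$ is $r=E-V$. A segment \emph{crosses} time $t$ if it has time stamps on both sides of $t$.

The next lemma is the combinatorial core of the upper bound. It uses the gossip theorem \cite{BS,HMS}: a temporal multigraph on $m\ge4$ vertices in which all vertices reach one another has at least $2m-4$ edges.

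\begin{lemma}\label{gossip}
Suppose that $t$ is not a time stamp and that exactly $k$ segments cross $t$. Put $d=k-r$. Then $r\ge m-4$ and $k\ge d(m-2)$.
\end{lemma}

\begin{proof}
Replace each crossing segment by an \emph{arc}, directed in the sense of increasing time. Replace every other segment by a single edge carrying one of its time stamps. Call that edge \emph{early} or \emph{late} according as the time stamp is below or above $t$. Each chosen path becomes a \emph{route}: an increasing sequence of early edges, then at most one arc, then an increasing sequence of late edges.

Every node is thus connected to $S$ by early or by late edges. So there is a spanning forest of such edges in which each tree contains exactly one vertex of $S$. Contract its $V-m$ edges, keeping loops and parallel edges. We obtain a system on the vertex set $S$ with $k$ arcs, $e_1$ early edges and $e_2$ late edges, where
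\[
e_1+e_2=E-k-(V-m)=m-d.
\]
There is still a route from every vertex to every other one. Viewing the arcs as edges placed between the early and the late ones, the gossip theorem gives $m+r=e_1+e_2+k\ge2m-4$.

For the second inequality we may assume $d\ge1$. Let the early edges form $\beta_1$ components on $S$, and let the late edges form $\beta_2$ components. Write $\beta_i=m-e_i+g_i$, where $g_i\ge0$ is the cycle rank, and put $g=g_1+g_2$. Then $\beta_1+\beta_2=m+d+g$.

Call a pair consisting of an early component and a late component \emph{unlinked} if no arc leads from the former to the latter. Let $f$ be the number of unlinked pairs. The two components of an unlinked pair intersect, since otherwise no route would lead from one to the other. Hence $f\le m$. Also,
\[
k\ge\beta_1\beta_2-f=(m-\beta_1)(m-\beta_2)+m(d+g)-f .
\]
It thus suffices to show that
\begin{equation}\label{need}
(m-\beta_1)(m-\beta_2)+mg+2d\ge f .
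\end{equation}
This is clear if $g\ge1$. If $g=0$, the left side is $e_1e_2+2d$. When $e_1,e_2\ge1$, this is at least $e_1+e_2-1+2d\ge m$.

By symmetry, only the case $g=e_2=0$ remains. The late components are then single vertices, and the early components are $d$ trees. If a tree is unlinked to $\{v\}$, then $v$ lies in that tree and is reached within it by all its vertices. Two such vertices reach each other, so they are adjacent, because a path with two or more edges cannot be increasing in both directions. A tree has no triangle, so it contains at most two such vertices. Hence $f\le2d$, which is \eqref{need}.
\end{proof}

\begin{lemma}\label{upper}
If $5\le m\le L$ and $n^{1/(m-2)}\mu\le L^{-120}$, then with high probability $M$ has no temporal clique of size $m$.
\end{lemma}

\begin{proof}
Put $\nu=n^{1/(m-2)}\mu$. On $\cR$, every witness has at most $10L^3$ edges. By Lemma \ref{gossip}, $r\ge m-4\ge1$, so $V\le E$ and $m\le5r$. Counting degrees gives $2E\ge3(V-m)+m$, and so $E\le3r+2m\le13r$.

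Number the nodes and orient each segment $e$ so that it is increasing. Let $s_e$ and $t_e$ be its first and last time stamps. The \emph{type} of $H$ is the resulting directed multigraph on $\{1,\dots,V\}$, together with the integers $\lfloor s_e\rfloor$ and $\lceil t_e\rceil$. Given $r$ and $E\le10L^3$, there are at most $(V^2(T+2)^2)^E\le L^{9E}$ types.

The expected number of increasing paths between two given vertices within a time interval of length $s$ is at most
\[
\sum_{\ell\ge1}n^{\ell-1}\frac{(s/n)^\ell}{\ell!}\le\frac{e^s}{n}.
\]
Segments are edge-disjoint. By the multivariate Mecke formula \cite[Chapter 4]{LP}, the expected number of witnesses of a given type is therefore at most
\[
n^{-r}\exp\Big(\sum_e\big(\lceil t_e\rceil-\lfloor s_e\rfloor\big)\Big).
\]
Take any witness of that type. Let $k$ be the largest number of its segments that cross a common time which is not a time stamp, and let $d=k-r$. Then $\sum_e(t_e-s_e)\le kT$, so the last display is at most
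\[
e^{2E}n^{-r}e^{kT}=e^{2E}n^d\mu^k .
\]
If $d\ge0$, Lemma \ref{gossip} gives $n^d\mu^k\le\nu^k\le\nu^r$. If $d<0$, then $\mu\ge1/n$ gives $n^d\mu^k\le\mu^{k-d}\le\nu^r$. The probability that a witness exists is thus at most
\[
\prob(\cR^c)+\sum_{r\ge1}13r\,(e^2L^9)^{13r}\nu^r=o(1).\qedhere
\]
\end{proof}

The next lemma provides the matching lower bound. The factor $L$ in its hypothesis decides the cases in which $1/(1-c)$ is an integer.

\begin{lemma}\label{flowers}
Suppose that $np\ge L/2$, $\mu\le L^{-15}$, $2\le j=o(L)$ and $nL\mu^j/j!\to\infty$. Then $\omega\ge j+2$ with high probability.
\end{lemma}

\begin{proof}
We work in $G$, with the time stamps $U_e$. A \emph{flower} in $K_n$ consists of a \emph{centre} $z$, an edge $zz'$ called the \emph{stem}, and an unordered set of $j$ oriented cycles through $z$, called \emph{petals}. The petals have lengths in $[np/2,2np]$, avoid $z'$, and are disjoint apart from $z$. A flower has at most $L^2$ vertices.

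A flower \emph{blooms} if all its edges are in $G$ and the numbers $(U_e-U_{zz'})\bmod p$ increase along each petal, starting from $z$. For petal lengths $\ell_1,\dots,\ell_j$, this has probability $p\prod_ip^{\ell_i}/\ell_i!$. By Poisson tail bounds, the number $Z$ of blooming flowers satisfies
\[
\ex Z=(1+o(1))\frac{n^2p}{j!}\bigg(\frac1n\sum_{np/2\le\ell\le2np}\frac{(np)^\ell}{\ell!}\bigg)^j=(1+o(1))\frac{n^2p\,\mu^j}{j!}\to\infty .
\]

A petal of a blooming flower consists of an increasing run of time stamps above $U_{zz'}$, followed by an increasing run below $U_{zz'}$. Suppose that both runs are nonempty in every petal, and let $v_i\ne z$ be the vertex between the two runs of the $i$-th petal. Then $v_i$ reaches $z$ before time $U_{zz'}$, and $z$ reaches $v_i$ using only later edges. Hence $\{z,z',v_1,\dots,v_j\}$ is a temporal clique.

Given that a flower blooms, a petal of length $\ell$ has an empty run with probability $2/(\ell+1)$. So the expected number of blooming flowers with an empty run is $O(j/L)\,\ex Z=o(\ex Z)$. It therefore suffices to prove that $\var Z=O(\ex Z)$.

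Edge-disjoint flowers bloom independently. We fix a flower $H$, condition on its blooming, and show that the expected number of blooming flowers $H'$ sharing an edge with $H$ is $O(1)$. Edges outside $H$ are called \emph{new}. Their time stamps are unaffected by the conditioning. Note that the cyclic order of the time stamps on a petal determines its orientation.

Suppose first that all petals of $H'$ are cycles of $H$. As $j\ge2$, the two flowers have the same centre and the same petals. The time stamp of the stem of $H'$ must lie in the cyclic gap between the last and the first time stamps of a fixed petal of $H$. This gap has expected length $2p/(\ell+1)\le4/n$. The contribution of this case, including $H'=H$, is at most $5$.

For the other cases, fix the centre $w$ of $H'$, its stem, the time stamp of that stem, and all time stamps of $H$. If $w\notin H$, add it to $H$ as an isolated vertex. A petal at $w$ that is not a cycle of $H$ alternates between $\kappa+1$ paths of $H$, possibly trivial, and $\kappa\ge1$ \emph{ears}. An ear consists of new edges and meets $H$ exactly in its ends.

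There are at most $4L^4$ oriented paths in $H$. If the ears have $l$ edges in total, there are at most $(2L)^\kappa$ choices for their lengths and at most $n^{l-\kappa}$ choices for their inner vertices. The new edges are present and in the right order with probability at most $p^l/l!$. Summing over $l$, the expected number of admissible petals with $\kappa$ ears is at most
\[
(4L^4)^{\kappa+1}(2L/n)^\kappa e^{np}.
\]
The sum over $\kappa\ge1$ is $O(L^9\mu)$, and the sum over $\kappa\ge2$ is $O(L^{14}\mu/n)$. Different petals of $H'$ are edge-disjoint, so these bounds multiply.

The expected number of possible stems at any $w$ is $O(L)$. Suppose that $w$ is a vertex of the original flower $H$ and that exactly $i\ge1$ petals of $H'$ are not cycles of $H$. The other petals can be chosen in at most $\binom ji\le L^i$ ways. This case contributes
\[
O(L^3)\sum_{i\ge1}\big(O(L^{10}\mu)\big)^i=o(1).
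\]
If $w$ lies outside the original flower, then some petal of $H'$ shares an edge with $H$, and this petal has at least two ears. This case contributes $n\cdot O(L)\cdot O(L^{14}\mu/n)=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
(i) Let $j=\lfloor1/(1-c)\rfloor$ and $m=\max\{5,j+3\}$. Then $1/(m-2)<1-c$, so Lemma \ref{upper} gives $\omega<m$. If $c\ge1/2$, then $j\ge2$ and $n\mu^j\ge1$, so Lemma \ref{flowers} gives $\omega\ge j+2$.

It remains to see that $\omega\ge4$ when $c<1/2$. Since $np\to\infty$, with high probability $G$ contains any fixed number of disjoint $4$-cycles \cite[Theorem 3.4]{JLR}. Each of them independently has probability $1/3$ of having two opposite edges that precede the other two, and it is then a temporal clique.

(ii) Apply Lemma \ref{upper} with $m=2+\lceil L/(\gamma-121\log L)\rceil$. Apply Lemma \ref{flowers} with $j=\lfloor L/(\gamma+\log L)\rfloor$, for which $n\mu^j/j!\ge ne^{-j(\gamma+\log L)}\ge1$. Both $m$ and $j$ are asymptotic to $L/\gamma$.
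\end{proof}

\section{Vertex weights near the critical point}\label{weights}

In this section we assume that $L^{-2}\le\mu\le L^2$. Define $\rho$, $T'$ and $\tau$ by
\[
\rho=L^{-121},\qquad e^{T'}=\rho n,\qquad \tau=T-T'.
\]
Thus $e^\tau=\mu/\rho\in[L^{119},L^{123}]$. The \emph{weights} of a vertex $v$ are
\[
x_v=e^{-\tau}|A_{0,\tau}(v)|,\qquad y_v=e^{-\tau}|B_{T',T}(v)| .
\]
The families $(x_v)$ and $(y_v)$ are independent and have the same law. By \eqref{geom},
\begin{equation}\label{tail}
\prob(x_v>a)\le e^{1-a}\quad(a\ge0),\qquad\prob(x_v>a)=(1+o(1))e^{-a}\quad(0\le a\le L),
\end{equation}
uniformly in $a$. Let $N(a,b)$ be the number of vertices with $x_v>a$ and $y_v>b$, and let $a_0=L/2-130\log L$.

\begin{lemma}\label{lln}
With high probability, $N(a,b)=(1+o(1))ne^{-a-b}$ uniformly over $0\le a,b\le a_0$.
\end{lemma}

\begin{proof}
Let $N_a=|\{v:x_v>a\}|$. Then $\ex N_a=(1+o(1))ne^{-a}\ge\sqrt nL^{130}/2$. Adding an edge $ww'$ at a time $t\le\tau$ changes $N_a$ by at most $|B_{0,t}(w)|+|B_{0,t}(w')|$. By \eqref{geom}, the second moment of this quantity is at most $8e^{2\tau}$.

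The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP} bounds the variance of a functional by the integral, against the intensity, of the expected squared effect of adding a point. Here it gives $\var N_a\le4n\tau e^{2\tau}\le nL^{247}$. So $N_a$ is within a factor $1\pm1/L$ of its mean with probability $1-O(L^{-11})$.

The sets $\{v:x_v>a\}$ and $\{v:y_v>b\}$ are independent, and each is uniform given its size. Given typical sizes, $N(a,b)$ is hypergeometric with mean $(1+o(1))ne^{-a-b}\ge L^{260}/2$, and its variance is at most its mean. Apply Chebyshev's inequality on a grid of $O(L^4)$ pairs $(a,b)$ with mesh at most $1/L$, and use monotonicity between grid points.
\end{proof}

We first show that the vertices of large weight contain a large clique.

\begin{lemma}\label{lower}
Let $1/L\le a\le a_0$ satisfy $\mu a^2\le2L$, and put $s=ne^{-2a}$. With high probability,
\[
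\omega\ge\frac{(1-o(1))s}{1+Lse^{-\mu a^2}} .
\]
\end{lemma}

\begin{proof}
Condition on $M_{[0,\tau]}$ and $M_{[T',T]}$, and let $S_0=\{v:x_v>a,\ y_v>a\}$. By Lemma \ref{lln}, we may assume that $|S_0|=(1+o(1))s$. Put $k=\lceil ae^\tau\rceil\ge L^{118}$.

For distinct $u,v\in S_0$, fix $k$-element sets $A\subseteq A_{0,\tau}(u)$ and $B\subseteq B_{T',T}(v)$. Call $(u,v)$ \emph{bad} if no vertex of $A$ reaches $B$ using edges of $G$ whose time stamps in $M$ lie in $[\tau,T']$. We claim that
\begin{equation}\label{bad}
\prob\big(\{(u,v)\text{ is bad}\}\cap\cR\big)=O(e^{-\mu a^2}).
\end{equation}

We may assume that $A\cap B=\emptyset$. Starting at time $\tau$, grow the set reached from $A$, using an edge only if it is the first one on its pair. Suppose that the set has size $i$ and that all degrees so far are at most $L^2$. Then each outside vertex joins at a rate between $(i-L^2)/n$ and $i/n$. If some degree exceeds $L^2$, then $\cR$ fails, and we continue artificially with rate $i/n$.

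Let $N=\lfloor(1-2/L)ke^{T'-\tau}\rfloor$, so that $N\le n/L^{120}$. For $k\le i\le N$, the total rate is at least $(1-L^{-3})i$. Put $t=(1-L^{-3})(T'-\tau)$. By \eqref{binom}, the set has at most $N$ vertices at time $T'$ with probability at most
\[
\prob\big(\bin(N,e^{-t})\ge k\big)\le n^{-3},
\]
because the binomial has mean at most $(1-1/L)k$.

As long as $B$ has not been hit, each added vertex lies in $B$ with conditional probability at least $(1-L^{-3})k/n$. So the first $N-k$ additions all miss $B$ with probability at most
\[
\exp\big(-(1-L^{-3})(N-k)k/n\big)\le\exp\big(-(1-O(1/L))\mu a^2\big).
\]
As $\mu a^2\le2L$, this proves \eqref{bad}. By Markov's inequality, with high probability there are at most $\frac14Ls^2e^{-\mu a^2}$ bad pairs.

With high probability, at most $L^3$ pairs of vertices carry more than one edge of $M$, since their expected number is $O(L^2)$. Delete from $S_0$ every $v$ for which $A_{0,\tau}(v)\cup B_{T',T}(v)$ contains an end of such a pair. On $\cR$, this removes at most $4L^5e^\tau=o(s)$ vertices. If $u$ and $v$ remain and $(u,v)$ is not bad, then $u$ reaches $v$ in $G$. Now apply Tur\'an's theorem to the graph of bad pairs on the remaining vertices.
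\end{proof}

For the upper bound we first expose $M'=M_{[0,T']}$. Write $u\rto v$ if $u$ reaches $v$ in $M'$. Put $\theta=2L^9\rho$. Given a nonempty set $X$, a vertex $w$ is \emph{$X$-heavy} if $u\rto w$ for at least $\theta|X|$ vertices $u\in X$. Let $X^*$ be the set of $v\in X$ such that $u\not\rto v$ for fewer than $|X|/(8L)$ vertices $u\in X$.

\begin{lemma}\label{early}
With high probability, $M'$ has the following properties.
\begin{enumerate}[(P1)]
\item Every vertex $u$ satisfies $|A_{0,T'}(u)|\le(1+1/L)\max\{x_u,1/L\}\rho n$.
\item For every nonempty $X$, at most $n/(\rho^2|X|)$ vertices are $X$-heavy.
\item For every $X$ with $|X|\ge4L$, we have $|X^*|\le|X|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(P1) Given $M_{[0,\tau]}$, the size in question is dominated by $Y_k(T'-\tau)$ with $k=x_ue^\tau$. Put $\bar k=\max\{x_u,1/L\}e^\tau\ge L^{118}$. By \eqref{binom}, the bound fails with probability at most the probability that a binomial variable of mean at least $(1+1/L)\bar k-1$ is below $\bar k$. This is at most $n^{-3}$.

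(P2) We first claim that, with high probability,
\begin{equation}\label{cut}
|A_{0,t}(X')\cap B_{t,T'}(Y')|\le\frac7n|A_{0,t}(X')|\,|B_{t,T'}(Y')|+3L(|X'|+|Y'|)
\end{equation}
for all integers $t\in[0,T']$ and all nonempty vertex sets $X',Y'$.

Fix $t$. Generate $M_{[t,T']}$ by applying a uniform permutation $\sigma$ of the vertices to an independent copy of it. Condition on that copy and on $M_{[0,t]}$. For fixed sets $X'$ and $Y''$, and with $Y'=\sigma(Y'')$, the set $B_{t,T'}(Y')$ is uniform of a known size. The left side of \eqref{cut} is then hypergeometric.

A hypergeometric variable $\xi$ satisfies $\prob(\xi\ge h)\le e^{-h}$ for $h\ge7\ex\xi$ \cite[Corollary 2.4 and Theorem 2.10]{JLR}. So \eqref{cut} fails with probability at most $n^{-3|X'|-3|Y''|}$. Summing over $X'$, $Y''$ and $t$ proves the claim.

Assume \eqref{cut} and $\cR$. Take nonempty sets $X,Y$ and an integer $t\in[0,T']$, and let
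\[
f(w)=|X\cap B_{0,t}(w)|\le L^2e^t,\qquad g(w)=|Y\cap A_{t,T'}(w)|\le L^2e^{T'-t}.
\]
The number $Q$ of pairs $(u,v)\in X\times Y$ with $u\rto v$ is at most $\sum_wf(w)g(w)$.

For each power of two $r\le\max f$, there is a set $X_r\subseteq X$ with $|X_r|\le3L|X|/r$ and $\{f\ge r\}\subseteq A_{0,t}(X_r)$. Indeed, if we sample $\lceil2L|X|/r\rceil$ vertices of $X$ independently and uniformly, then each $w$ with $f(w)\ge r$ is missed with probability at most $n^{-2}$. Choose sets $Y_{r'}$ for $g$ in the same way. On $\cR$,
\[
|A_{0,t}(X_r)|\le3L^3e^t|X|/r,\qquad |B_{t,T'}(Y_{r'})|\le3L^3e^{T'-t}|Y|/r'.
\]
A positive integer is at most the sum of the powers of two not exceeding it. Hence, by \eqref{cut},
\begin{align*}
Q&\le\sum_{r,r'}rr'\,|A_{0,t}(X_r)\cap B_{t,T'}(Y_{r'})|\\
&\le\sum_{r,r'}\Big(63L^6\rho|X||Y|+9L^2(r'|X|+r|Y|)\Big)\\
&=O(L^8)\,\rho|X||Y|+O(L^5)\big(|X|e^{T'-t}+|Y|e^t\big).
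\end{align*}
Take $t=\lfloor\min\{T',\frac12\log(n|X|/|Y|)\}\rfloor$. Since $e^{T'}\le n$, the last bracket is $O(\sqrt{n|X||Y|})$. Therefore
\[
Q\le L^9\big(\rho|X||Y|+\sqrt{n|X||Y|}\big).
\]
If $Y$ is the set of $X$-heavy vertices, then also $Q\ge2L^9\rho|X||Y|$. Comparing the two bounds gives $|Y|\le n/(\rho^2|X|)$.

(P3) Apply Lemma \ref{upper} to $M'$, with $\rho$ in place of $\mu$ and $m=\lfloor L\rfloor$. With high probability, all temporal cliques of $M'$ have size at most $L$. Join two vertices of $X^*$ unless each reaches the other in $M'$. This graph has average degree at most $|X|/(4L)$, and its independent sets are temporal cliques of $M'$. Tur\'an's theorem gives $|X^*|\le L+|X|/4\le|X|/2$.
\end{proof}

We now bring in the last time interval. Let $a,b\in[1/L,L]$ satisfy $\mu ab\le L$, and put
\[
q=e^{-\mu ab},\qquad \mathcal U_a=\{u:x_u\le a\}.
\]
A vertex $v$ \emph{absorbs} a set $X$ if $y_v\le b$ and fewer than $q|X|/L^2$ vertices of $X$ fail to reach $v$ in $M$. For a vertex set $Z$ and $z\ge0$, put
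\[
\Phi_z(Z)=\sum_{v\in Z}\min\{1,e^{1+x_v-z}\}.
\]

\begin{lemma}\label{absorb}
There is an absolute constant $K$ with the following property. Condition on a value of $M'$ satisfying (P1) and (P2). Fix $z\ge0$, $h\ge1$ and a nonempty $X\subseteq\mathcal U_a$. Fix also a set $Z$ such that, for each $v\in Z$, at least $|X|/(8L)$ vertices $u\in X$ satisfy $u\not\rto v$. Then the probability that $\cR$ holds and that more than
\[
L^K\left(\frac{\Phi_z(Z)}{q|X|}+h\right)
\]
vertices $v\in Z$ with $x_v+y_v>z$ absorb $X$ is at most $e^{-h}$.
\end{lemma}

\begin{proof}
Write $B_v=B_{T',T}(v)$, and put
\[
\pi=\frac{3L^3e^\tau}{\rho^2q|X|},\qquad k=\lceil e^2\pi\Phi_z(Z)+h\rceil .
\]
Choose $K$ so that the bound in the statement is at least $kL^4e^{2\tau}$. We may assume that $kL^4e^{2\tau}\le n$, since otherwise there is nothing to prove. On $\cR$, each $B_v$ meets at most $L^4e^{2\tau}$ of the sets $B_{v'}$, itself included. So the event in the statement yields $k$ absorbing vertices $v_1,\dots,v_k\in Z$ with $x_{v_i}+y_{v_i}>z$ and with disjoint sets $B_{v_i}$.

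Fix distinct $v_1,\dots,v_k\in Z$, and reveal the sets $B_{v_i}$ one after another. Revealing $B_{v_i}$ involves only pairs that meet it. If the sets are disjoint, each of them can be computed after deleting the previous ones, and \eqref{tail} remains valid as an upper bound after such a deletion. The probability that the sets are disjoint and that $x_{v_i}+y_{v_i}>z$ for all $i$ is thus at most
\[
\prod_{i=1}^k\min\{1,e^{1+x_{v_i}-z}\}.
\]

Now condition only on the disjointness of these sets and on their sizes, which we may take to be at most $be^\tau$. By symmetry, the sets $B_{v_i}\setminus\{v_i\}$ can be generated in turn by sampling without replacement from the vertices other than $v_1,\dots,v_k$. At most $kbe^\tau\le n/L$ vertices are involved. So each sample takes any given value with conditional probability at most $1/(n-n/L)$.

We claim that, whatever the earlier samples, $v=v_i$ absorbs $X$ with conditional probability at most $\pi$. Let $w_1,\dots,w_l$ be the samples forming $B_v\setminus\{v\}$, and let
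\[
X_0=\{u\in X:u\not\rto v\},\qquad X_j=\{u\in X_{j-1}:u\not\rto w_j\}.
\]
Then $|X_0|\ge|X|/(8L)$, and $X_l$ is the set of vertices of $X$ that do not reach $v$ in $M$.

Call step $j$ \emph{heavy} if $X_{j-1}\neq\emptyset$ and $w_j$ is $X_{j-1}$-heavy. Put $\xi_j=0$ if the step is heavy or $X_{j-1}=\emptyset$, and $\xi_j=1-|X_j|/|X_{j-1}|$ otherwise. Then $0\le\xi_j\le\theta$. By (P1) and double counting, the conditional mean of $\xi_j$ is at most $(1+3/L)a\rho$. As $l\le be^\tau$, these means sum to at most $(1+3/L)\mu ab\le\mu ab+3$.

Since $2L\theta\le1/L$, we have $e^{2L\xi_j}\le1+2L(1+1/L)\xi_j$. Consequently,
\[
\ex\exp\Big(2L\sum_j\xi_j\Big)\le\exp\big(2L(1+1/L)(\mu ab+3)\big).
\]
By Markov's inequality and $\mu ab\le L$, we have $\sum_j\xi_j\le\mu ab+6$ with probability at least $1-n^{-2}$. In that case
\[
\prod_j(1-\xi_j)\ge e^{-(1+\theta)(\mu ab+6)}\ge8q/L .
\]
It follows that $|X_j|\ge q|X|/L^2$ until the first heavy step. So $v$ can absorb $X$ only if some step $j$ with $|X_{j-1}|\ge q|X|/L^2$ is heavy. By (P2), this has probability at most $2lL^2/(\rho^2q|X|)$. Adding $n^{-2}$ gives at most $\pi$, as claimed.

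Summing over $\{v_1,\dots,v_k\}$, the probability in the statement is at most
\[
\frac{(\pi\Phi_z(Z))^k}{k!}\le\left(\frac{e\pi\Phi_z(Z)}{k}\right)^k\le e^{-k}\le e^{-h}.\qedhere
\]
\end{proof}

This estimate is strong enough for a union bound over a family of containers.

\begin{lemma}\label{container}
With high probability, the following holds for all positive integers $a,b\le L$ with $\mu ab\le L$. Every temporal clique of $M$ has at most $L^{K+132}e^{\mu ab}$ vertices with $x_v\le a$ and $y_v\le b$.
\end{lemma}

\begin{proof}
Condition on a value of $M'$ satisfying (P1)--(P3), and fix $a,b$. Let $\mathcal X$ be the family of nonempty sets that can be obtained from $\mathcal U_a$ by at most $L^3/q+2L$ operations of the following two kinds:
\begin{itemize}
\item replace $X$ by $X\cap B_{0,T'}(W)$, for some set $W$ of at most $be^\tau$ vertices;
\item replace $X$ by $X^*$.
\end{itemize}
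This family is determined by $M'$, and $\log|\mathcal X|\le L^{129}/q$.

Apply Lemma \ref{absorb} to each $X\in\mathcal X$, with $Z=X\setminus X^*$, $z=0$ and $h=L^{130}/q$. Note that $\Phi_0(Z)\le|X|$. A union bound shows that with high probability, for all $a,b$ and all $X\in\mathcal X$,
\begin{equation}\label{few}
\text{at most $2L^{K+130}/q$ vertices of $X\setminus X^*$ absorb $X$.}
\end{equation}

Let $S$ be a temporal clique all of whose vertices satisfy $x_v\le a$ and $y_v\le b$. Start with $X=\mathcal U_a\supseteq S$, and repeat the following step as long as $|X|\ge4L$.

Suppose that some $v\in S\cap X$ does not absorb $X$. Then replace $X$ by the set of its vertices that reach $v$ in $M$. This is an operation of the first kind, with $W=B_{T',T}(v)$. It removes no vertex of $S$, and it multiplies $|X|$ by at most $1-q/L^2$.

Otherwise, every vertex of $S\cap X$ absorbs $X$, and we replace $X$ by $X^*$. By (P3) this at least halves $|X|$, and by \eqref{few} it removes at most $2L^{K+130}/q$ vertices of $S$.

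There are at most $L^3/q$ steps of the first kind and at most $2L$ of the second. So $X$ belongs to $\mathcal X$ whenever \eqref{few} is used. At the end $|X|<4L$, and hence $|S|\le4L+4L^{K+131}/q\le L^{K+132}/q$.
\end{proof}

\section{Proof of Theorem \ref{crit}}

\begin{proof}[Proof of Theorem \ref{crit}]
If $\lambda=O(1/L)$, then $n^\alpha=O(1)$. If $\lambda/L^2\to\infty$, then $n^\alpha=(1-o(1))n$. Since $\omega$ is monotone in $p$, it is therefore enough to treat $L^{-2}\le\mu\le L^2$. In this range $\mu L=(1+O(L^2/n))\lambda$, and replacing $\lambda$ by $\mu L$ changes $n^\alpha$ by a factor $1+o(1)$.

Let $a_*$ be the positive root of $\mu a^2+2a=L$, and define $s_*$ by
\[
a_*=\frac{L}{1+\sqrt{1+\mu L}},\qquad s_*=ne^{-2a_*}=e^{\mu a_*^2}=(1+o(1))n^\alpha .
\]
Note that $1/L\le a_*\le L/2$ and $\mu a_*=\sqrt{1+\mu L}-1$. Under the hypothesis of the last assertion of the theorem,
\begin{equation}\label{sharp}
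\frac{\log L}{\mu a_*}\to0,\qquad a_*=o(L),\qquad s_*=n^{1-o(1)}.
\end{equation}
All statements below hold with high probability.

\medskip\noindent\emph{Lower bounds.}
If $a_*>a_0$, then $s_*\le L^{260}$ and the polylogarithmic lower bound is trivial. Otherwise, Lemma \ref{lower} with $a=a_*$ gives $\omega\ge s_*/(2L)$.

Under \eqref{sharp}, apply the same lemma with $a=a_*+\log L/(\mu a_*)$. Then $ne^{-2a}=(1-o(1))s_*$ and $e^{-\mu a^2}\le1/(L^2s_*)$. Hence $\omega\ge(1-o(1))s_*$.

\medskip\noindent\emph{The polylogarithmic upper bound.}
Put $z=\max\{0,2a_*-3\}$, and call $v$ \emph{large} if $x_v+y_v>z$. Let $\Phi$ be the value of $\Phi_z$ on the whole vertex set. By \eqref{tail}, the expected number of large vertices is at most
\[
\ex\Phi=O\big((1+z)ne^{-z}\big)=O(Ls_*).
\]
By Markov's inequality, both $\Phi$ and the number of large vertices are at most $L^2s_*$.

If $v$ is not large, then $z>0$, and $a=\lceil x_v\rceil$ and $b=\lceil y_v\rceil$ satisfy $a+b\le2a_*-1$. It follows that $\mu ab\le\mu a_*^2-\mu a_*/2$. Summing Lemma \ref{container} over these pairs $(a,b)$, every temporal clique has at most
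\begin{equation}\label{small}
L^{K+134}e^{-\mu a_*/2}s_*
\end{equation}
vertices that are not large. Thus $\omega\le L^{K+135}s_*$, which completes the proof of the first assertion.

\medskip\noindent\emph{The asymptotic upper bound.}
Assume \eqref{sharp}. Then \eqref{small} is $o(s_*)$, so it suffices to bound temporal cliques that consist of large vertices.

Let $m=\lfloor s_*/L^{K+3}\rfloor$. Consider positive multiples $a,b$ of $1/L$, both at most $L/4$, such that
\begin{equation}\label{below}
\mu ab\le\mu a_*^2-(2K+7)\log L .
\end{equation}
For these values, $1/q\le s_*/L^{2K+7}$. Condition on $M'$. For each $X\subseteq\mathcal U_a$ of size $m$, apply Lemma \ref{absorb} with $h=2mL$ and with $Z$ the set of vertices that are not $X$-heavy. There are at most $L^4n^m$ choices of $(a,b,X)$, so the conclusion holds for all of them simultaneously.

A vertex with $y_v\le b$ that is reached by every vertex of $X$ absorbs $X$. Using (P2) to count the heavy vertices, the number of large vertices with $y_v\le b$ that are reached by every vertex of $X$ is at most
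\begin{equation}\label{biclique}
\frac{n}{\rho^2m}+L^K\left(\frac{L^2s_*}{qm}+2mL\right)=n^{o(1)}+O\left(\frac{s_*}{L^2}\right)\le\frac{s_*}{L}.
\end{equation}

Now let $S$ be a temporal clique of large vertices with $|S|>s_*/L$. Let $a$ be the least positive multiple of $1/L$ such that more than $s_*/L$ vertices of $S$ have $x_v\le a$. Define $b$ in the same way using $y_v$. By minimality,
\[
|S|\le\frac{2s_*}{L}+N\Big(a-\frac1L,\ b-\frac1L\Big).
\]
If $\max\{a,b\}>L/4$, the last term is $O(n^{3/4})=o(s_*)$ by Lemma \ref{lln}.

Otherwise, take $X\subseteq S\cap\mathcal U_a$ of size $m$. More than $s_*/L$ large vertices with $y_v\le b$ are reached by every vertex of $X$. In view of \eqref{biclique}, inequality \eqref{below} must fail. Therefore
\[
a+b\ge2\sqrt{ab}\ge2a_*-O\left(\frac{\log L}{\mu a_*}\right)=2a_*-o(1).
\]
Lemma \ref{lln} now gives $|S|\le(1+o(1))ne^{-2a_*}=(1+o(1))s_*$.
\end{proof}

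\end{document}
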